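\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{\bf A Short Proof of the Rank Spectrum Theorem for Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\bf Proof:\ }}{\hfill$\square$\vspace{.2in}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\section{Introduction}

The {\it rank} of a Coxeter system $(W,S)$ is $|S|$. It need not be determined by the group $W$, as the isomorphism ${\bf D}_2(6)\cong{\bf A}_1\times{\bf A}_2$ shows. For finitely generated $W$, Mihalik and Ratcliffe \cite{M-R} proved that the ranks that occur form an interval $\{|S|-k,\ldots,|S|+\ell\}$, and they showed how to read $k$ and $\ell$ from the diagram of $(W,S)$. In this paper, we give a short proof of this Rank Spectrum Theorem. Their Blow-Down Theorem and Contracting Theorem are obtained along the way.

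Two operations change the rank by one. {\it Blowing up} appears in work of Howlett and M\"uhlherr \cite{H-M} and of Mihalik, Ratcliffe, and Tschantz \cite{M-R-T}, and {\it blowing down} goes back to Mihalik \cite{Mihalik}. The difficulty is to prove that these operations reach every possible rank. The proof in \cite{M-R} relies on the Decomposition Matching Theorem and the Simplex Matching Theorem of \cite{M-R-T}, and it repeatedly corrects the generators by automorphisms from \cite{H-M}. M\"uhlherr and Nuida \cite{M-N} later gave an independent treatment of conditions close to those for blowing down, using the Coxeter complex, with a different goal. Fioravanti's proof of the Twist Conjecture \cite{Fioravanti} has now completed the solution of the whole isomorphism problem, by much deeper methods.

None of these results is used here. Apart from textbook facts, we quote only the form that the Krull--Remak--Schmidt Theorem takes for finite Coxeter groups. The bounds on the rank come from three observations.
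\begin{enumerate}
\item The sum of $|S|$ and the number of bases with nontrivial center is an equivariant Euler characteristic of the Davis complex, and so it depends only on $W$ (Theorem \ref{formula}). This replaces the Simplex Matching Theorem.
\item The generators available for blowing down are counted by the dimension of a quotient of the center of a normalizer (Lemma \ref{count}). This replaces all the corrections by automorphisms.
\item The conditions on paths in the diagram follow from the action of $W$ on the tree of one amalgam (Lemma \ref{tree}). This replaces the Decomposition Matching Theorem and an induction on the rank.
\end{enumerate}
To our knowledge, this route to the theorem is new. The matching of bases, the criterion for blowing up, and the two operations themselves are known. We include their proofs, with attributions, to make the paper self-contained.

\section{Preliminaries}

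Throughout, $W$ is a finitely generated Coxeter group, and $S$ and $S'$ are sets of Coxeter generators for $W$. Both sets are finite. We write $m(s,t)$ for the order of $st$. Distinct $s,t\in S$ are adjacent in the {\it P-diagram} if $m(s,t)<\infty$, and in the {\it C-diagram} if $m(s,t)>2$. Paths, cycles, and adjacency will refer to the P-diagram. Irreducibility and components will refer to the C-diagram.

A subset $A$ of $S$ is {\it spherical} if $\gen A$ is finite. The conjugates of the groups $\gen A$, $A\subseteq S$, are the {\it parabolic} subgroups. For $a\in S$ and $A\subseteq S$, put
\begin{gather*}
N(a)=\{s\in S: m(s,a)<\infty\},\qquad D(A)=[\gen A,\gen A],\\
A^\perp=\{s\in S: m(s,t)=2\ \hbox{for all}\ t\in A\},\qquad A^*=A\cup A^\perp.
\end{gather*}
We call $A^*$ the {\it star} of $A$. By the center of $A$ we mean $Z(\gen A)$. We use the following standard facts \cite{A-B,Bourbaki,Davis}.

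\begin{enumerate}
\item[(P1)] In the geometric representation, with simple roots $e_s$, every root is positive or negative, and $ws$ is shorter than $w$ exactly when $we_s$ is negative. Each $w$ makes only finitely many positive roots negative. The roots in $V_A={\rm span}\{e_a:a\in A\}$ are the roots of $\gen A$, and they are finite in number exactly when $A$ is spherical. If $A$ is irreducible and spherical, then $\gen A$ acts faithfully and irreducibly on $V_A$. If $A$ is irreducible with nontrivial center, then $A$ is spherical and its center $\{1,z_A\}$ has order two.

\item[(P2)] (Tits) Every finite subgroup lies in a finite parabolic subgroup. Hence there are finitely many conjugacy classes of finite subgroups, each finite subgroup lies in a maximal one, and maximal finite subgroups are parabolic for both $S$ and $S'$.

\item[(P3)] (Kilmoyer) If $A,T\subseteq S$ and $u$ is shortest in $\gen Tu\gen A$, then $\gen T\cap u\gen Au^{-1}=\gen{T\cap uAu^{-1}}$. Hence, for $P$ parabolic, $P\cap\gen T$ is parabolic in $(\gen T,T)$. In particular, if $K$ is a union of components of $T$, the projection $\gen T\to\gen K$ maps $P\cap\gen T$ into itself.

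\item[(P4)] If $S=S_1\cup S_2$ and no edge joins $S_1-S_2$ to $S_2-S_1$, then $W=\gen{S_1}*_{\gen{S_1\cap S_2}}\gen{S_2}$. Conversely, if the two factors of an amalgam have sets of Coxeter generators with a common subset that generates the amalgamated subgroup, then their union is a set of Coxeter generators for the amalgam, with no additional edges.
\end{enumerate}

We keep Coxeter's names for the finite types, as in \cite{M-R}. Thus ${\bf D}_2(n)$ is dihedral of order $2n$. The group ${\bf C}_n$ consists of the signed permutation matrices, with generators $c_i=(i\ \,i+1)$ for $i<n$ and $c_n={\rm diag}(1,\ldots,1,-1)$. Its subgroup ${\bf B}_n$ of index two has generators $c_1,\ldots,c_{n-1},c_nc_{n-1}c_n$, and ${\bf B}_3={\bf A}_3$. For $q\geq1$, we call the types ${\bf B}_{2q+1}$ and ${\bf D}_2(2q+1)$ {\it small}, and the types
$${\bf C}_{2q+1}={\bf B}_{2q+1}\times\{\pm I\},\qquad {\bf D}_2(4q+2)={\bf D}_2(2q+1)\times\{\pm I\}$$
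{\it large}. Small types have trivial center, and large types do not.

The next theorem comes from applying the Krull--Remak--Schmidt Theorem to the list of finite irreducible Coxeter groups.

\begin{theorem}\label{finite}
{\rm (Matching for finite groups, \S 3 of \cite{M-R-T})}
Let $T$ and $T'$ be sets of Coxeter generators for a finite group $H$. There is a bijection $K\mapsto K'$ between their components with at least two elements such that
$$D(K)=D(K')\quad\hbox{and}\quad\gen KZ(H)=\gen{K'}Z(H).$$
Either $K$ and $K'$ have the same type, or their types form one of the pairs $\{{\bf B}_{2q+1},{\bf C}_{2q+1}\}$, $\{{\bf D}_2(2q+1),{\bf D}_2(4q+2)\}$ with $q\geq 1$. In particular, $|K|=|K'|$.
\end{theorem}

A {\it block} is a maximal irreducible spherical subset of $S$, and a {\it base} is a block with at least two elements. A block is a component of every spherical set that contains it.

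\begin{lemma}\label{normal}
Let $K\subseteq S$ be irreducible and spherical. A parabolic subgroup that contains a nontrivial normal subgroup $H$ of $\gen K$ contains $\gen K$.
\end{lemma}
\begin{proof}
The vectors of $V_K$ fixed by $H$ form a proper invariant subspace, which must be zero. A proper parabolic subgroup of $\gen K$ is generated by fewer than $|K|$ reflections, and so it fixes a nonzero vector of $V_K$. Now apply (P3).
\end{proof}

Part (1) of the next lemma is a special case of Prop.~5.5 of Deodhar \cite{Deodhar}.

\begin{lemma}\label{block}
Let $B$ be a block of $(W,S)$.
\begin{enumerate}
\item If $w\gen Bw^{-1}\subseteq\gen T$ with $T\subseteq S$, then $B\subseteq T$ and $w\in\gen T\gen{B^\perp}$.
\item Every finite subgroup that contains $\gen B$ lies in $\gen{B^*}$.
\item If $B$ is a base, then the normalizer of $D(B)$ in $W$ is $\gen{B^*}$.
\end{enumerate}
\end{lemma}
\begin{proof}
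(1) Let $u$ be shortest in $\gen Tw\gen B$. By (P3), $uBu^{-1}\subseteq T$, and so $ue_b$ is a simple root for each $b\in B$ by (P1). It suffices to show, by induction on length, that every $u$ with this last property lies in $\gen{B^\perp}$.

If $u\neq1$, choose $s\in S$ with $ue_s$ negative. Then $s\notin B$. As $ue_s\notin uV_B$, the root $ue_s$ has a negative coefficient at a simple root outside $uV_B$. Hence $u$ makes every positive root in $V_{B\cup\{s\}}-V_B$ negative. Therefore $V_{B\cup\{s\}}$ contains only finitely many roots, so $B\cup\{s\}$ is spherical and $s\in B^\perp$. The element $us$ is shorter than $u$ and agrees with $u$ on $V_B$, which completes the induction.

(2) Let $F\supseteq\gen B$ be finite, and choose $w$ with $wFw^{-1}\subseteq\gen T$ and $T$ spherical. By (1), we have $B\subseteq T\subseteq B^*$ and $w\in\gen{B^*}$. Hence $F\subseteq\gen{B^*}$.

(3) If $w$ normalizes $D(B)$, then $w^{-1}\gen Bw\supseteq\gen B$ by Lemma \ref{normal}, and so $w\in\gen{B^*}$ by (1). The converse is clear.
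\end{proof}

We can now derive what we need of the Basic Matching Theorem of \cite{M-R-T}.

\begin{theorem}\label{match}
Let $B$ be a base of $(W,S)$. There is exactly one irreducible spherical $B'\subseteq S'$ with $D(B')$ conjugate to $D(B)$. We call it the {\rm match} of $B$.
\begin{enumerate}
\item Matching is a bijection from the bases of $(W,S)$ to those of $(W,S')$.
\item After conjugating $S'$, the sets $B$ and $B'$ are corresponding components of sets $T\subseteq S$ and $T'\subseteq S'$ that generate the same finite group. Then $D(B)=D(B')$ and $\gen{B^*}=\gen{(B')^*}$.
\item Two bases have the same star if and only if their matches do.
\end{enumerate}
\end{theorem}
\begin{proof}
A maximal finite subgroup containing $\gen B$ is conjugate to some $\gen T$, and $B$ is a component of $T$ by Lemma \ref{block}(1). After conjugating $S'$, we have $\gen T=\gen{T'}$ with $T'\subseteq S'$. Theorem \ref{finite} gives a component $B'$ of $T'$ with $D(B')=D(B)$.

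Let $K'\subseteq S'$ be any irreducible spherical set with $D(K')$ conjugate to $D(B)$, and let $L'\supseteq K'$ be a base. By the first paragraph, $D(L')$ is conjugate to $D(L)$ for some irreducible spherical $L\subseteq S$. Then a conjugate of $\gen L$ contains $D(B)$, and so $B\subseteq L$ by Lemmas \ref{normal} and \ref{block}(1). Thus $L=B$. Comparing orders gives $D(L')=D(K')\subseteq\gen{K'}$, and so $K'=L'$ by Lemma \ref{normal}. Hence $K'$, and likewise $B'$, is a base. As a conjugate of $\gen{K'}$ contains $D(B')$, the same two lemmas give $B'=K'$. This proves uniqueness. Now (1) follows by symmetry, and Lemma \ref{block}(3) completes the proof of (2).

For (3), put $G=\gen{B^*}=\gen{(B')^*}$, and let $K$ be a base with $K^*=B^*$ and match $K'$. Write $D(K)=wD(K')w^{-1}$. Then $w^{-1}Gw$ contains $D(K')$, and so $w\in G\gen{(K')^\perp}$ by Lemmas \ref{normal} and \ref{block}(1). As $G$ normalizes $D(K)$, we get $D(K)=D(K')$. Taking normalizers gives $\gen{(K')^*}=G$, and so $(K')^*=(B')^*$. The converse holds by symmetry.
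\end{proof}

We say that $B$ {\it grows} in $S'$ if $|\gen B|<|\gen{B'}|$, and that $B$ {\it shrinks} in $S'$ if $|\gen B|>|\gen{B'}|$. A base that grows passes from a small type to a large type. A base that neither grows nor shrinks keeps its type. Matching among three sets of Coxeter generators is transitive, by its definition.

\section{Blowing Down Coxeter Systems}

In this section, we find out which bases can shrink and which can grow.

Let $K$ be of large type. A {\it tip} of $K$ is the generator $c_{2q+1}$ in type ${\bf C}_{2q+1}$, and either generator in type ${\bf D}_2(4q+2)$. As in \cite{M-R-T}, the system $(W,S)$ {\it can be blown up} along a base $K$ if $K$ is of large type and has a tip $a$ with $N(a)=K^*$.

\begin{lemma}\label{up}
{\rm (Blow-Up Lemma \cite{H-M,M-R-T})}
Let $K$ and $a$ be as above, and let $b\in K$ be the generator that does not commute with $a$. Then $S'=(S-\{a\})\cup\{aba,z_K\}$ is a set of $|S|+1$ Coxeter generators for $W$, and the new generators are adjacent to no element of $S-K^*$. The base $K$ shrinks in $S'$, and every other base is its own match.
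\end{lemma}
\begin{proof}
The set $K'=(K-\{a\})\cup\{aba\}$ is of small type, and $\gen K=\gen{K'}\times\gen{z_K}$. Hence $K'\cup\{z_K\}\cup K^\perp$ is a set of Coxeter generators for $\gen{K^*}$ that contains $K^*-\{a\}$. Apply (P4) to
$$W=\gen{K^*}*_{\gen{K^*-\{a\}}}\gen{S-\{a\}}.$$
As $D(K)=D(K')$, the match of $K$ is $K'$. A base that contains $a$ lies in $N(a)=K^*$, and so equals $K$. Thus every other base is a subset of $S'$.
\end{proof}

For bases, the next lemma is due to \cite{M-R-T}. We need it for components of arbitrary spherical sets. The retraction onto the center is adapted from Lemma 3.4 of \cite{M-R}, and the use of the centralizer of $a$ is an idea from \cite{F-H-M}.

\begin{lemma}\label{shrink}
Suppose $T\subseteq S$ and $T'\subseteq S'$ generate the same finite group $H$, and let $K$ and $K'$ be corresponding components with $|\gen K|>|\gen{K'}|$. Then $K$ is a base along which $(W,S)$ can be blown up. In particular, $(W,S)$ can be blown up along every base that shrinks in $S'$.
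\end{lemma}
\begin{proof}
Let $p:H\to\gen K$ and $\pi:H\to\gen{T'-K'}$ be the projections. As $K'$ has trivial center, $\pi$ is the identity on $Z(H)$. As $\gen K\subseteq\gen{K'}Z(H)$, the map $p\pi$ restricts to a retraction $\gen K\to\gen{z_K}$. Hence $p\pi(a)=z_K$ for some tip $a$. This is clear in the dihedral case, and in type ${\bf C}_{2q+1}$ it holds because $z_K$ is a product of conjugates of the tip.

Suppose $P$ is parabolic for both $S$ and $S'$ and contains $a$. By (P3), both $p$ and $\pi$ map $P\cap H$ into itself, and so $z_K\in P$. By Lemma \ref{normal},
\begin{equation}\label{trap}
\hbox{every such $P$ contains $K$.}
\end{equation}

Suppose $K$ is not a base. Then $K\cup\{s\}$ is irreducible and spherical for some $s\in S-K$, and $s\notin T$, since $K$ is a component of $T$. By the classification of finite Coxeter systems, $K=\{c_1,\ldots,c_n\}$ has type ${\bf C}_n$, with $a=c_n$, and there are two cases.
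\begin{itemize}
\item $K\cup\{s\}$ has type ${\bf C}_{n+1}$, with $m(s,c_1)=3$. Put $\beta=e_s$.
\item $K\cup\{s\}$ has type ${\bf F}_4$, with $n=3$ and $m(s,a)=3$. Put $\beta=sa(e_{c_2})=e_{c_2}+\sqrt2\,e_a+\sqrt2\,e_s$.
\end{itemize}
In both cases $\beta$ is a root with $\beta\cdot e_a=0$ and $\beta\cdot e_{c_1}=-1/2$. The reflection $w$ in $\beta$ commutes with $a$, and so (\ref{trap}) applies to $P=wHw$. Thus $wc_1w\in\gen T$. But the root $e_{c_1}+\beta$ of this reflection involves $e_s$, a contradiction. Hence $K$ is a base.

Finally, let $t\in N(a)$. Applying (\ref{trap}) to a maximal finite subgroup containing $a$ and $t$ shows that $K\cup\{t\}$ is spherical. Hence $t\in K^*$, and so $N(a)=K^*$.
\end{proof}

Let $B$ be a base of small type. Its {\it ends} $x,y$ are its two elements in the dihedral case, and $c_{n-1}$ and $c_nc_{n-1}c_n$ in type ${\bf B}_n$. We call $B$ {\it separated} if there is no path $x,t_1,\ldots,t_j,y$ with $j\geq1$ and all $t_i\notin B^*$. This is equivalent to the following two conditions of \cite{M-R} taken together:
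\begin{enumerate}
\item[(i)] $N(x)\cap N(y)=B^*$;
\item[(ii)] no chord-free cycle of length at least 4 contains both $x$ and $y$.
\end{enumerate}
Indeed, (i) says that there is no such path with $j=1$, and a shortest such path with $j\geq2$ closes up to a chord-free cycle. Conversely, $x$ and $y$ are consecutive in any cycle as in (ii), and its other vertices lie outside $B^*$, since none of them is adjacent to both $x$ and $y$.

The next proof is a fixed point argument of the kind used by Serre \cite{Serre} and, for Coxeter groups, by Mihalik and Tschantz \cite{M-T}.

\begin{lemma}\label{tree}
A base $B$ that grows in $S'$ is separated.
\end{lemma}
\begin{proof}
We may assume that $D(B)=D(B')$ and $G=\gen{B^*}=\gen{(B')^*}$. By Lemma \ref{shrink}, the base $B'$ has a tip $a$ with $N(a)=(B')^*$, and so
$$W=G*_{\gen{(B')^*-\{a\}}}\gen{S'-\{a\}}.$$
In the Bass--Serre tree of this amalgam, let $v$ be the vertex corresponding to $G$.

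Suppose $x=t_0,t_1,\ldots,t_j,t_{j+1}=y$ is a path with $j\geq1$ and $t_1,\ldots,t_j\notin B^*$. Each finite group $\gen{t_i,t_{i+1}}$ fixes a vertex $v_i$. For $1\leq i\leq j$, the element $t_i$ fixes the segment $[v_{i-1},v_i]$ but does not fix $v$. Hence $v_0$ and $v_j$ lie in the same component of the complement of $v$, and so $[v,v_0]$ and $[v,v_j]$ begin with the same edge. Both $x$ and $y$ fix this edge. Therefore $xy$ is conjugate in $G$ into $\gen{(B')^*-\{a\}}$.

Let $E$ be the normal closure of $xy$ in $\gen B$. Then $E$ is normal in $G$. As $x$ and $y$ are conjugate in $\gen B$, we have $E\subseteq D(B)\subseteq\gen{B'}$. Hence $E\cap\gen{B'-\{a\}}$ is a nontrivial normal subgroup of $\gen{B'-\{a\}}$. In the dihedral case this is impossible, since $E$ has odd order and $\gen{B'-\{a\}}$ has order two. In type ${\bf B}_{2q+1}$, the group $E$ consists of diagonal matrices, so it is a 2-group. But $\gen{B'-\{a\}}$ is the symmetric group of odd degree $2q+1$, which has no nontrivial normal 2-subgroup.
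\end{proof}

A {\it sink} for a base $B$ is an element $r\in B^\perp$ such that $N(r)=B^*$ and $\{r\}$ is a component of $B^\perp$. This is the notion of \cite{M-R}, except that we allow $B$ to be any base. Equivalently, $\{r\}$ is a block with the same star as $B$.

Let $X$ be the star of a base. We write $\sigma_X$ for the number of one-element blocks with star $X$, and $\gamma_X$ for the number of bases with star $X$ and nontrivial center. By Theorem \ref{match}(3), there is a bijection $X\mapsto X'$ between the stars of bases for $S$ and those for $S'$, such that the bases with star $X$ match the bases with star $X'$.

\begin{lemma}\label{count}
For every such $X$, we have $\sigma_X+\gamma_X=\sigma_{X'}+\gamma_{X'}$.
\end{lemma}
\begin{proof}
We may assume that $G=\gen X=\gen{X'}$. Call an element or subset of $G$ {\it exposed} if it lies in a finite subgroup of $W$ that is not contained in $G$. Let $Z_0$ be the subgroup generated by the exposed elements of $Z(G)$. We show that
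$$\sigma_X+\gamma_X=\dim_{{\mathbb F}_2}Z(G)/Z_0.$$
This suffices, since the right side does not refer to the generators.

A block with star $X$ is a component of $X$, and it is not exposed by Lemma \ref{block}(2). Conversely, let $K$ be a spherical component of $X$ that is not exposed. Then every $s\in S$ with $K\cup\{s\}$ spherical lies in $X$, and $X\subseteq K^*$. Hence $K$ is a block with star $X$. Thus $\sigma_X+\gamma_X$ counts the components of $X$ that have nontrivial center and are not exposed.

The elements $z_K$, for the components $K$ of $X$ with nontrivial center, form a basis of $Z(G)$. If $K$ is exposed, then $z_K\in Z_0$. Conversely, an exposed $z\in Z(G)$ lies in a maximal finite subgroup $F\not\subseteq G$. By (P2) and (P3), the group $F$ contains each basis element $z_K$ that occurs in $z$. By Lemma \ref{normal}, it then contains $K$, so $K$ is exposed. Therefore $Z_0$ is spanned by the $z_K$ with $K$ exposed, and the formula follows.
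\end{proof}

The next construction is that of \cite{Mihalik,M-R}, including a diagram twist in the sense of \cite{B-M-M-N}. As in \cite{M-N}, we verify it by means of amalgams.

\begin{lemma}\label{down}
{\rm (Blow-Down Lemma)}
Let $B$ be a separated base with a sink $r$. Then $W$ has a set of $|S|-1$ Coxeter generators in which $B$ grows and every other base keeps its type.
\end{lemma}
\begin{proof}
Put $X=B^*$, and let $w$ be the longest element of $\gen B$. Conjugation by $w$ interchanges the ends $x,y$ and fixes the rest of $X$. Put $a=rw$ and $B'=(B-\{y\})\cup\{a\}$. Then $B'$ is a set of Coxeter generators of large type for $\gen B\times\gen r$. Indeed, in type ${\bf B}_n$ we identify $r$ with $-I$, and $w={\rm diag}(-1,\ldots,-1,1)$ gives $a=c_n$. In type ${\bf D}_2(n)$, we have $(xa)^2=xy$ and $xa\notin\gen B$, and so $xa$ has order $2n$. Thus, with $Y=X-\{r,y\}$, the set $X'=Y\cup\{a\}$ is a set of Coxeter generators for $\gen X$.

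Let $Q$ consist of the elements of $S-X$ that can be reached from $y$ by a path whose other vertices lie in $S-X$, and put $R=S-(X\cup Q)$. No element of $R$ is adjacent to $y$ or $r$. As $B$ is separated, no element of $Q$ is adjacent to an element of $R\cup\{x,r\}$. Since $wYw=X-\{r,x\}$, we obtain
$$\gen{X\cup R}=\gen X*_{\gen Y}\gen{Y\cup R},\qquad W=\gen{X\cup R}*_{\gen{wYw}}\gen{wYw\cup Q}.$$
By the first decomposition and (P4), $X'\cup R$ is a set of Coxeter generators for $\gen{X\cup R}$. Conjugating the second by $w$ gives
$$W=\gen{X'\cup R}*_{\gen Y}\gen{Y\cup wQw}.$$
Hence $S'=X'\cup R\cup wQw$ is a set of $|S|-1$ Coxeter generators for $W$.

The match of $B$ is $B'$, since $D(B)=D(B')$. Let $K$ be another base. If $K\subseteq X$, then $K\subseteq Y$. If $K$ meets $R$, then $K\subseteq Y\cup R$. If $K$ meets $Q$, then $K\subseteq wYw\cup Q$. Thus $K$ or $wKw$ is a subset of $S'$, and this subset is the match of $K$.
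\end{proof}

\begin{theorem}\label{bdt}
{\rm (Blow-Down Theorem \cite{M-R})}
A base $B$ of small type grows in some set of Coxeter generators for $W$ if and only if it satisfies {\rm (i)}, {\rm (ii)}, and
\begin{enumerate}
\item[{\rm (iii)}] there is an $r\in B^\perp$ such that $N(r)=B^*$, no $m(r,s)$ with $s\neq r$ is odd, and the component $K$ of $B^\perp$ containing $r$ is $\{r\}$ or is of large type.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $X=B^*$. Suppose $B$ grows in $S'$. Lemma \ref{tree} gives (i) and (ii). A sink for $B$ satisfies (iii), so assume $\sigma_X=0$. Then $\gamma_X\geq\gamma_{X'}$ by Lemma \ref{count}. As $B$ grows, some base $K$ with star $X$ must shrink. This $K$ is a component of $B^\perp$, and the tip given by Lemma \ref{shrink} satisfies (iii).

Conversely, assume (i)--(iii). If $K=\{r\}$, apply Lemma \ref{down}. Otherwise $r$ is a tip of $K$, and $X\subseteq K^*\subseteq N(r)=X$. Hence $K$ is a base along which $(W,S)$ can be blown up. Lemma \ref{up} leaves both $B$ and the complement of its star unchanged, and it makes $z_K$ a sink for $B$. Now apply Lemma \ref{down}.
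\end{proof}

\section{Contracting Coxeter Systems}

In this section, we compute $|S|-|S'|$ from the matching of bases.

The {\it Davis complex} $\Sigma$ of $(W,S)$ is the geometric realization of the poset of cosets $w\gen T$, where $T\subseteq S$ is spherical and possibly empty. It is a universal space for proper actions of $W$ (\S 12.3 of \cite{Davis}). Hence the Davis complexes of $(W,S)$ and $(W,S')$ are $W$-equivariantly homotopy equivalent.

Let $f$ be a rational valued function on the finite subgroups of $W$ that is constant on conjugacy classes. Define
$$\chi_S(f)=\sum_{T_0\subsetneq\cdots\subsetneq T_n}(-1)^nf(\gen{T_0}),$$
where the sum is over all chains of spherical subsets of $S$, with $n\geq0$. The next lemma is the usual homotopy invariance of the equivariant Euler characteristic; see L\"uck \cite{Lueck}.

\begin{lemma}\label{euler}
For every such $f$, we have $\chi_S(f)=\chi_{S'}(f)$.
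\end{lemma}
\begin{proof}
For finite subgroups $H$ and $F$, let $f_H(F)$ be the number of orbits of the normalizer $N_W(H)$ on the fixed set $(W/F)^H$. A coset $wF$ is fixed exactly when $w^{-1}Hw\subseteq F$, and this subgroup of $F$ determines the orbit of $wF$. Hence $f_H(F)$ is finite, it vanishes unless $H$ is conjugate into $F$, and $f_H(H)=1$. List the finitely many conjugacy classes of finite subgroups by increasing order. The matrix $(f_H(F))$ is then triangular with ones on the diagonal, and so it suffices to treat $f=f_H$.

An $n$-simplex of $\Sigma$ is specified by a chain $T_0\subsetneq\cdots\subsetneq T_n$ and a coset in $W/\gen{T_0}$, and its stabilizer fixes it pointwise. Counting cells shows that $\chi_S(f_H)$ is the Euler characteristic of the finite CW-complex $\Sigma^H/N_W(H)$. The homotopy type of this complex depends only on the equivariant homotopy type of $\Sigma$.
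\end{proof}

Let $\gamma(S)$ be the number of bases of $(W,S)$ with nontrivial center. The following formula can also be extracted from the Simplex Matching Theorem and the results on maximum rank in \cite{M-R-T}. Here it has a direct proof.

\begin{theorem}\label{formula}
{\rm (Rank Formula)}
We have $|S|+\gamma(S)=|S'|+\gamma(S')$.
\end{theorem}
\begin{proof}
Let ${\cal A}$ consist of the one-element subsets of $S$ and the bases with nontrivial center. For spherical $T\subseteq S$, let $\mu_S(T)$ be the number of members of ${\cal A}$ contained in $T$. Checking one component at a time gives
$$\mu_S(T)=\dim_{{\mathbb F}_2}Z(\gen T)+\sum_K\big(|K|-\epsilon_K\big).$$
Here $K$ runs over the components of $T$ with at least two elements, and $\epsilon_K$ is 1 if $K$ has nontrivial center and is not a base, and is 0 otherwise.

Suppose $\gen T=\gen{T'}$ with $T'\subseteq S'$, and let $K,K'$ be corresponding components. Then $|K|=|K'|$. By Theorem \ref{match}, either both are bases or neither is. If neither is, they have the same type by Lemma \ref{shrink}. Thus $\epsilon_K=\epsilon_{K'}$, and so $\mu_S(T)=\mu_{S'}(T')$.

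This holds for any two sets of Coxeter generators, including conjugates of $S$ and $S'$. Hence there is a conjugation invariant function $f$ with $f(\gen T)=\mu_S(T)$ and $f(\gen{T'})=\mu_{S'}(T')$ for all spherical $T\subseteq S$ and $T'\subseteq S'$; we take $f=0$ on the remaining conjugacy classes. Now
$$\chi_S(f)=\sum_{A\in{\cal A}}\ \sum_{A\subseteq T_0\subsetneq\cdots\subsetneq T_n}(-1)^n.$$
The inner sum is the Euler characteristic of the poset of spherical sets containing $A$. This poset has a least element, so its realization is a cone and the sum is 1. Therefore $\chi_S(f)=|{\cal A}|=|S|+\gamma(S)$. The same holds for $S'$, and Lemma \ref{euler} finishes the proof.
\end{proof}

Grouping the bases by their stars $X$ and using Lemma \ref{count}, we obtain
\begin{equation}\label{diff}
|S|-|S'|=\sum_X(\gamma_{X'}-\gamma_X)\qquad\hbox{and}\qquad\gamma_{X'}-\gamma_X=\sigma_X-\sigma_{X'}.
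\end{equation}
Note that $\gamma_{X'}-\gamma_X$ is the number of bases with star $X$ that grow in $S'$, minus the number that shrink.

\begin{theorem}
{\rm (Contracting Theorem \cite{M-R})}
Some set of Coxeter generators for $W$ is smaller than $S$ if and only if $(W,S)$ has a separated base with a sink, that is, a base of small type that satisfies {\rm (i)--(iii)} with $K=\{r\}$.
\end{theorem}
\begin{proof}
If $|S'|<|S|$, then $\gamma_{X'}>\gamma_X$ for some $X$ by (\ref{diff}). Hence $\sigma_X>0$, and some base with star $X$ grows. This base is separated by Lemma \ref{tree}. The converse is Lemma \ref{down}.
\end{proof}

\section{The Rank Spectrum of a Coxeter Group}

In this section, we read off both bounds on the rank from (\ref{diff}) and show that every value between them occurs.

\begin{theorem}
{\rm (Rank Spectrum Theorem \cite{M-R})}
Let $(W,S)$ be a Coxeter system of finite rank. Let $\{B_1,\ldots,B_k\}$ be maximal among the sets of bases, of types ${\bf B}_{2q+1}$ or ${\bf D}_2(2q+1)$, that satisfy {\rm (i)} and {\rm (ii)} and can be assigned distinct sinks. Let $C_1,\ldots,C_\ell$ be all the bases along which $(W,S)$ can be blown up. Then the cardinalities of the sets of Coxeter generators for $W$ are exactly the integers from $|S|-k$ to $|S|+\ell$.
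\end{theorem}
\begin{proof}
Let $\delta_X$ be the number of separated bases with star $X$. Bases with star $X$ share the same $\sigma_X$ sinks, and bases with different stars have no sink in common. Hence
$$k=\sum_X\min(\delta_X,\sigma_X).$$

Let $S'$ be any set of Coxeter generators for $W$. Only $C_1,\ldots,C_\ell$ can shrink in $S'$ by Lemma \ref{shrink}, and so $|S'|\leq|S|+\ell$ by (\ref{diff}). Only separated bases can grow by Lemma \ref{tree}, and so $\gamma_{X'}-\gamma_X\leq\delta_X$. Also $\gamma_{X'}-\gamma_X\leq\sigma_X$ by (\ref{diff}). Summing over $X$ gives $|S|-|S'|\leq k$.

Next we construct, for $0\leq j\leq\ell$, a set $S^{(j)}$ of $|S|+j$ Coxeter generators in which $C_1,\ldots,C_j$ shrink and all other bases keep their types. Put $S^{(0)}=S$. Given $S^{(j-1)}$, let $C\subseteq S^{(j-1)}$ be the match of $C_j$. By Lemma \ref{up}, $C_j$ shrinks in some $S'$. So does $C$, since it has the same type as $C_j$ and the same match in $S'$. By Lemma \ref{shrink}, we can blow up $(W,S^{(j-1)})$ along $C$, and Lemma \ref{up} gives $S^{(j)}$.

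Finally we construct, for $0\leq j\leq k$, a set $S_j$ of $|S|-j$ Coxeter generators in which $B_1,\ldots,B_j$ grow and all other bases keep their types. Put $S_0=S$. Given $S_{j-1}$, let $B\subseteq S_{j-1}$ be the match of $B_j$. By Lemma \ref{down}, $B_j$ grows in some $S'$. So does $B$, and hence $B$ is separated by Lemma \ref{tree}. Put $X=B_j^*$, and let $h$ be the number of $i<j$ with $B_i^*=X$. By Lemma \ref{count}, the base $B$ has $\sigma_X-h$ sinks in $S_{j-1}$. This number is positive, because $B_1,\ldots,B_j$ can be assigned distinct sinks in $S$. Lemma \ref{down} now gives $S_j$.
\end{proof}

For example, the system $({\bf A}_1\times{\bf A}_2\times{\bf A}_3)*{\bf C}_3$ has rank 9. The bases ${\bf A}_2$ and ${\bf A}_3$ are separated and share a single sink, and the system can be blown up along ${\bf C}_3$ only. The ranks of this group are therefore 8, 9, and 10.

\end{document}
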